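\documentclass[a4paper]{amsart}
\usepackage{amsthm,amssymb,enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\cosupp}{\operatorname{cosupp}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\StMod}{\operatorname{\mathsf{StMod}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pisupp}{\pi\text{-}\supp}
\newcommand{\picosupp}{\pi\text{-}\cosupp}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gam}{\varGamma}
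\newcommand{\mcV}{\mathcal{V}}
\newcommand{\sfC}{\mathsf{C}}

\title[Detecting projectivity with $\pi$-cosupport]{Detecting projectivity with $\pi$-cosupport:\\ An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Benson, Iyengar, Krause and Pevtsova that $\pi$-cosupport and $\pi$-support each detect projectivity of arbitrary modules over a finite group. The cohomological part of their argument is replaced by multiplication between two subquotients of the module. The classification of tensor ideal localising subcategories is recovered as an application.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In 1978 Dade~\cite{Dade} showed that, over an algebraically closed field, a finite dimensional module for an elementary abelian $p$-group is free once it is free over every cyclic shifted subgroup. This lemma underlies Carlson's rank varieties~\cite{Carlson}. Benson, Carlson and Rickard~\cite{BCR} extended it to an arbitrary module $M$ by testing $K\otimes_kM$ for a large extension field $K$. Friedlander and Pevtsova~\cite{FP05,FP07} later replaced shifted subgroups by $\pi$-points, which make sense for every finite group $G$.

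Benson, Iyengar, Krause and Pevtsova~\cite{BIKP} had the idea of testing $\Hom_k(K,M)$ instead, and called the resulting invariant $\pi$-cosupport. Their main theorem says that, for every $kG$-module $M$,
\[
M\text{ is projective}\iff \pisupp_G(M)=\varnothing \iff \picosupp_G(M)=\varnothing .
\]
It leads quickly to the classification of the tensor ideal localising subcategories of the stable module category. That classification was first obtained in \cite{BIK11} through differential graded algebra. A variant using ring spectra is due to Mathew~\cite{Mathew}, and \cite{Krause26} is a recent account. Both theorems were extended to finite group schemes, by a longer route, in \cite{BIKP18}.

Chouinard's theorem reduces the detection problem to elementary abelian groups, and the work in \cite{BIKP} lies in that case. There, following \cite{BCR}, one constructs a pencil of linear maps from $\Ext^1(k,M)$ to $\Ext^3(k,M)$. To see that its members are invertible one needs the Bockstein map and its semilinearity, an extension representing a Bockstein class, a second Hopf structure on the group algebra, and the comparison of cup and Yoneda products.

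The purpose of this note is to show that all of this can be omitted. It suffices to treat $k[x,y]/(x^p,y^p)$, and there a suitable pencil is visible in the module itself. With $J=(x,y)$, it is given by the multiplication maps
\[
x,y\colon\ \Soc^pM/J^{p-1}M\longrightarrow \Soc^{p-1}M/J^pM .
\]
Invertibility comes from the identity $J^p=uJ^{p-1}$, valid for each non-zero linear form $u$. If the target vanishes then $M$ is free, by Nakayama's lemma. The elementary abelian case thus requires no cohomology, no resolutions and no comultiplication. The proof is the same for all primes, and gives the same bound on the transcendence degree of $K$ as \cite[Theorem~4.3]{BIKP}.

The plan of using a pencil, and of spending one transcendental element on each variable, comes from \cite{BCR,BIKP}. So does the eigenvector argument applied to the pencil, which is a direct form of \cite[Lemma~4.1]{BIKP}. For $p=2$ the pencil above is the classical one relating the Klein four group to the Kronecker quiver~\cite{Basev,HR}. The contribution here is Lemma~\ref{le:pencil} and its use in place of cohomology. I know of no earlier use of these subquotients for odd $p$, though I have not compared the argument with Dade's original one for finite dimensional modules.

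Sections~\ref{se:truncated} and~\ref{se:pi} contain preliminaries, and the main theorem is proved in Section~\ref{se:groups}. Two results are quoted for it, both also quoted in \cite{BIKP}: Chouinard's theorem, and the theorem of Friedlander and Pevtsova on which the definition of $\pi$-support rests. The last two sections derive the classification and are not needed for the main theorem. No result of \cite{BIKP}, and no form of Dade's lemma, is assumed in the proofs below.

\section{Truncated polynomial algebras}
\label{se:truncated}

Let $k$ be a field of characteristic $p>0$. Modules may have any dimension. For $r\ge1$ set
\[
R=k[t_1,\dots,t_r]/(t_1^p,\dots,t_r^p)\quad\text{and}\quad \sigma=(t_1\cdots t_r)^{p-1}.
\]
This algebra is local and self-injective with socle $k\sigma$, so its free, projective and injective modules coincide. A \emph{linear form} is a linear combination of the $t_i$. Each linear form has $p$th power zero, so any basis of the space of linear forms can serve in place of the $t_i$. Hence $n$ independent linear forms generate a truncated polynomial algebra in $n$ variables, over which $R$ is free.

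The following observation is standard.

\begin{lemma}
\label{le:split}
Every $R$-module $M$ can be written as $F\oplus M'$ with $F$ free and $\sigma M'=0$.
\end{lemma}

\begin{proof}
Choose elements $m_i$ of $M$ such that the $\sigma m_i$ form a basis of $\sigma M$. They define a map from a free module $F$ to $M$ that is injective on the socle $\sigma F$, and hence injective. As $F$ is an injective module it has a complement $M'$, and $\sigma M'\subseteq \sigma F\cap M'=0$.
\end{proof}

We say that a linear operator $u$ on a vector space $M$, with $u^p=0$, \emph{acts freely} if it makes $M$ a free $k[t]/(t^p)$-module. Since $M$ is a direct sum of Jordan blocks, this is equivalent to each of the conditions
\begin{equation}
\label{eq:free}
\Ker u=u^{p-1}M,\qquad\qquad \Ker u^{p-1}=uM .
\end{equation}

\subsection*{Change of field}
Let $A$ be either $R$ or the group algebra over $k$ of a finite group. For an extension field $K$ of $k$, an $A$-module $M$ gives two modules over $A_K=K\otimes_kA$, namely
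\[
M_K=K\otimes_kM\quad\text{and}\quad M^K=\Hom_k(K,M).
\]
On the second, $K$ acts by $(af)(b)=f(ab)$. Both functors are exact.

\begin{remark}
\label{re:fields}
(1) The module $M$ is projective if and only if $M^K$ is. Indeed, $(-)^K$ is right adjoint to restriction, so it preserves injectives, and the algebras are self-injective. Conversely, $A_K$ is free over $A$, and as an $A$-module $M^K$ is a product of copies of $M$, so it has $M$ as a summand.

(2) For fields $k\subseteq L\subseteq K$ adjunction gives $M^K\cong\Hom_L(K,M^L)=(M^L)^K$. As an $A_L$-module this is a product of copies of $M^L$. By \eqref{eq:free}, an element $u$ of $A_L$ with $u^p=0$ acts freely on $M^K$ if and only if it acts freely on $M^L$.
\end{remark}

\section{$\pi$-points}
\label{se:pi}

Let $G$ be a finite group. A \emph{$\pi$-point} of $G$ is a flat homomorphism of $K$-algebras $\alpha\colon K[t]/(t^p)\to KG$, for some extension field $K$ of $k$, whose image lies in the group algebra of an abelian $p$-subgroup. Restriction along $\alpha$ is denoted $\alpha^*$. Modulo nilpotents, $\Ext^*_{K[t]/(t^p)}(K,K)$ is a polynomial ring $K[\zeta]$, so $\alpha$ induces a map of graded $k$-algebras
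\[
\phi_\alpha\colon H^*(G,k)\longrightarrow K[\zeta].
\]
We write $\fp(\alpha)$ for its kernel. The next result holds over every ground field of characteristic $p$.

\begin{theorem}[{\cite[Theorems~3.6 and~4.6]{FP07}}]
\label{th:FP}
The ideals $\fp(\alpha)$ are exactly the points of $\Proj H^*(G,k)$. If $\alpha$ and $\beta$ are $\pi$-points over $K$ and $L$ with $\fp(\alpha)=\fp(\beta)$, and $M$ is any $kG$-module, then $\alpha^*(M_K)$ is projective if and only if $\beta^*(M_L)$ is.\qed
\end{theorem}

\begin{definition}
Choose for each $\fp$ in $\Proj H^*(G,k)$ a $\pi$-point $\alpha_\fp$ with $\fp(\alpha_\fp)=\fp$, over a field $K$ depending on $\fp$. Following \cite{FP07} and \cite{BIKP}, set
\begin{align*}
\pisupp_G(M)&=\{\fp\mid \alpha_\fp^*(M_K)\text{ is not projective}\},\\
\picosupp_G(M)&=\{\fp\mid \alpha_\fp^*(M^K)\text{ is not projective}\}.
\end{align*}
\end{definition}

The first set does not depend on the choices, by Theorem~\ref{th:FP}. The same holds for the second. This is part of \cite[Theorem~2.1]{BIKP}; here is a way to deduce it by changing the ground field.

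\begin{lemma}
\label{le:choice}
If $\alpha$ and $\beta$ are $\pi$-points over $K$ and $L$ with $\fp(\alpha)=\fp(\beta)$, then $\alpha^*(M^K)$ is projective if and only if $\beta^*(M^L)$ is.
\end{lemma}

\begin{proof}
Let $\kappa$ be the field of fractions of degree zero of the graded domain $H^*(G,k)/\fp(\alpha)$. The maps $\phi_\alpha$ and $\phi_\beta$ embed $\kappa$ in $K$ and in $L$. Choose a common extension $\Omega$ of $K$ and $L$ over $\kappa$. Then $\phi_\alpha(h)/\phi_\alpha(h')=\phi_\beta(h)/\phi_\beta(h')$ in $\Omega$ whenever $h,h'$ have the same degree and $h'\notin\fp(\alpha)$. So in each degree $\phi_\alpha$ and $\phi_\beta$ differ by a non-zero scalar, and their $\Omega$-linear extensions have the same kernel in $H^*(G,\Omega)$. Apply Theorem~\ref{th:FP}, with ground field $\Omega$, to the $\Omega G$-module $M^\Omega$. It shows that $\alpha(t)$ acts freely on $M^\Omega$ if and only if $\beta(t)$ does. Now use Remark~\ref{re:fields}(2).
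\end{proof}

\section{Finite groups}
\label{se:groups}

In this section we prove the detection theorem. We first treat truncated polynomial algebras, using only Section~\ref{se:truncated}.

\subsection*{A pencil in two variables}
Let $R=k[x,y]/(x^p,y^p)$ and $J=(x,y)$, so that $J^{2p-2}=k\sigma$ and $J^{2p-1}=0$. For an $R$-module $M$ write $\Soc^nM=\{m\in M\mid J^nm=0\}$ and set
\[
V(M)=\Soc^pM/J^{p-1}M\quad\text{and}\quad W(M)=\Soc^{p-1}M/J^pM .
\]
Multiplication by a linear form induces a map $V(M)\to W(M)$.

\begin{lemma}
\label{le:pencil}
Let $M$ be a module over $k[x,y]/(x^p,y^p)$.
\begin{enumerate}[\quad\rm(i)]
\item If a non-zero linear form $u$ acts freely on $M$, then $u\colon V(M)\to W(M)$ is bijective.
\item If $W(M)=0$, then $M$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose a linear form $v$ with $J=(u,v)$. As $v^p=0$, one has $J^p=uJ^{p-1}$. We combine this with the two conditions in \eqref{eq:free}.

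If $um$ lies in $J^pM=uJ^{p-1}M$, then $m$ lies in $J^{p-1}M+\Ker u=J^{p-1}M$. So the map is injective. If $n$ lies in $\Soc^{p-1}M$, then $u^{p-1}n=0$, so $n=um$ for some $m$, and $J^pm=J^{p-1}n=0$. So the map is surjective.

(ii) As $W$ is additive, Lemma~\ref{le:split} lets us assume $J^{2p-2}M=0$. Then
\[
J^{p-1}M\subseteq\Soc^{p-1}M=J^pM ,
\]
so $J^{p-1}M=0$ because $J$ is nilpotent. Therefore $M=\Soc^{p-1}M=J^pM=0$.
\end{proof}

The submodules $\Soc^nM$ and $J^nM$ are the kernel of the map $M\to M^{\oplus(n+1)}$ and the image of the map $M^{\oplus(n+1)}\to M$ given by the monomials of degree $n$. For an extension field $L$, exactness of $(-)^L$ therefore gives identifications, compatible with $x$ and $y$,
\begin{equation}
\label{eq:basechange}
V(M^L)=V(M)^L\quad\text{and}\quad W(M^L)=W(M)^L .
\end{equation}

\subsection*{Dade's lemma}
Now let $R=k[t_1,\dots,t_r]/(t_1^p,\dots,t_r^p)$ with $r\ge1$ arbitrary.

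\begin{theorem}
\label{th:dade}
Let $K$ be an algebraically closed extension of $k$ whose transcendence degree is at least $r-1$, and let $M$ be an $R$-module. If every non-zero linear form in $R_K$ acts freely on $M^K$, then $M$ is free.
\end{theorem}

\begin{proof}
We use induction on $r$, for all fields at once. By Remark~\ref{re:fields} we may replace $k$ by its algebraic closure $\bar k$ in $K$, and $M$ by $M^{\bar k}$. By the same remark, the non-zero linear forms in $R_L$ act freely on $M^L$ for every intermediate field $k\subseteq L\subseteq K$. Taking $L=k$ settles the case $r=1$.

Suppose $r=2$, and write $x,y$ for the variables and $V$ for $V(M)$. By Lemma~\ref{le:pencil}(i) the operator $T=y^{-1}x$ on $V$ is defined, and $T-\lambda=y^{-1}(x-\lambda y)$ is invertible for all $\lambda\in k$. As $k$ is algebraically closed, every non-zero polynomial in $T$ is invertible. Choose $s\in K$ transcendental over $k$. Then $V$ is a vector space over $L=k(s)$, with $s$ acting as $T$. Given $v\in V$, define $f\in V^L$ by $f(a)=av$. For all $a\in L$,
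\[
((x-sy)f)(a)=xf(a)-yf(sa)=(x-yT)(av)=0 .
\]
But $x-sy$ is injective on $V^L$, by \eqref{eq:basechange} and Lemma~\ref{le:pencil}(i) applied to $M^L$. Hence $v=f(1)=0$. Thus $W(M)\cong V=0$, and $M$ is free by Lemma~\ref{le:pencil}(ii).

Suppose $r\ge3$. The hypothesis passes to summands, so by Lemma~\ref{le:split} we may assume $\sigma M=0$. Let $S$ be the subalgebra generated by $t_1,\dots,t_{r-1}$, and put $z=t_r$ and $N=z^{p-1}M$. Choose an algebraically closed intermediate field $L$ of transcendence degree $r-2$ over $k$, and let $u$ be a non-zero linear form in $S_L$. The case of two variables, for the extension $L\subset K$, shows that $M^L$ is free over $L[u,z]/(u^p,z^p)$. So $u$ acts freely on $z^{p-1}M^L=N^L$. As $u$ was arbitrary, $N$ is free over $S$ by induction. The socle of $S$ annihilates $N$, since $\sigma M=0$, and so $N=0$. As $z$ acts freely on $M$, this forces $M=0$.
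\end{proof}

Duality gives the version of Benson, Carlson and Rickard \cite[Theorem~5.2]{BCR}.

\begin{corollary}
\label{co:dade}
Theorem~\ref{th:dade} also holds with $M_K$ in place of $M^K$.
\end{corollary}

\begin{proof}
Again we may assume $\sigma M=0$. Let the commutative ring $R$ act on $D=\Hom_k(M,k)$ by transposition. Then $D^K\cong\Hom_k(M_K,k)$ as $R_K$-modules. Transposition interchanges the two conditions in \eqref{eq:free}, so $D$ satisfies the hypothesis of Theorem~\ref{th:dade} and is free. As $\sigma D=0$, we get $D=0$ and hence $M=0$.
\end{proof}

\begin{example}
Let $M=k(s)[y]/(y^p)$, with $x$ acting as $sy$. Every non-zero linear form over $k$ acts freely, yet $M$ is not free over $k[x,y]/(x^p,y^p)$, since $\sigma M=0$. Here $V(M)=M/y^{p-1}M$ and $W(M)=yM$, and $T$ is multiplication by $s$. The functions $a\mapsto av$ show that $x-sy$ does not act freely on $M^{k(s)}$. So the transcendental extension in Theorem~\ref{th:dade} cannot be omitted.
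\end{example}

\subsection*{The detection theorem}
Chouinard's theorem~\cite{Chouinard} states that an arbitrary $kG$-module is projective if its restriction to each elementary abelian $p$-subgroup is projective. With it we obtain the main result, which is \cite[Theorem~4.4]{BIKP}.

\begin{theorem}
\label{th:main}
For a finite group $G$, a field $k$ and a $kG$-module $M$, the following are equivalent.
\begin{enumerate}[\quad\rm(i)]
\item $M$ is projective.
\item $\pisupp_G(M)=\varnothing$.
\item $\picosupp_G(M)=\varnothing$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $|G|$ is invertible in $k$, then all modules are projective and $\Proj H^*(G,k)$ is empty. So let $k$ have characteristic $p>0$.

If $M$ is projective then so are $M_K$ and $M^K$, and so are their restrictions along any $\pi$-point, by flatness. Thus (i) implies (ii) and (iii).

Assume (ii) or (iii). Let $E$ be a non-trivial elementary abelian $p$-subgroup with basis $g_1,\dots,g_r$, and identify $kE$ with $R$ by $t_i=g_i-1$. Take $K$ as in Theorem~\ref{th:dade}. Each non-zero linear form $u$ in $KE$ defines a $\pi$-point $t\mapsto u$ of $G$, since $KG$ is free over $KE$. So either all such $u$ act freely on $M_K$, by Theorem~\ref{th:FP}, or all act freely on $M^K$, by Lemma~\ref{le:choice}. Accordingly Corollary~\ref{co:dade} or Theorem~\ref{th:dade} shows that $M$ is free over $kE$. Chouinard's theorem gives (i).
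\end{proof}

\section{Cohomological support and cosupport}
\label{se:cohomological}

We turn to applications, with $k$ of characteristic $p>0$. The results of this section are in \cite[\S\S3 and~5]{BIKP}, and the proofs follow the same lines. They are included so that the classification does not depend on that paper.

\subsection*{Homomorphisms and tensor products}
The lemma below is \cite[Proposition~2.2]{FP05}; it has a short direct proof.

\begin{lemma}
\label{le:perturb}
Let $a,b,c$ be commuting operators on a $k$-vector space $X$, with $a^p=b^p=0$ and $c$ nilpotent. Then $a$ acts freely if and only if $a+bc$ does.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove one implication, so let $a$ act freely. Let $Y$ be the space of finitely supported sequences $(x_0,x_1,\dots)$ in $X$, with left shift $s$ and right shift $\tau$. Make $Y$ a $k[t]/(t^p)$-module with $t$ acting as $a+bs$. The sequences with $x_i=0$ for $i\ge n$ form a submodule $Y_n$, and $t$ acts on $Y_{n+1}/Y_n\cong X$ as $a$. These quotients are free, so $Y$ is free.

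The endomorphism $s-c$ of $Y$ is surjective, because $(s-c)\tau=1-c\tau$ is invertible. Its kernel is thus a summand of $Y$, and is free. This kernel consists of the sequences $(x,cx,c^2x,\dots)$, so it is a copy of $X$ on which $t$ acts as $a+bc$.
\end{proof}

\begin{theorem}
\label{th:formulas}
Any $kG$-modules $M$ and $N$ satisfy
\begin{align*}
\pisupp_G(M\otimes_kN)&=\pisupp_G(M)\cap\pisupp_G(N),\\
\picosupp_G(\Hom_k(M,N))&=\pisupp_G(M)\cap\picosupp_G(N).
\end{align*}
\end{theorem}

\begin{proof}
Fix a $\pi$-point $\alpha$ over $K$, with $u=\alpha(t)$ in $KC$ for an abelian $p$-subgroup $C$. There are natural isomorphisms
\[
(M\otimes_kN)_K\cong M_K\otimes_KN_K\quad\text{and}\quad\Hom_k(M,N)^K\cong\Hom_K(M_K,N^K).
\]
So, given $KC$-modules $X$ and $Y$, it suffices to show that $u$ acts freely on $X\otimes_KY$, and likewise on $\Hom_K(X,Y)$, exactly when it acts freely on $X$ or on $Y$.

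Write $KC=K[x_1,\dots,x_r]/(x_1^{q_1},\dots,x_r^{q_r})$, where the $1+x_i$ generate the cyclic factors of $C$. Put $t_i=x_i^{q_i/p}$, so that $g_i=1+t_i$ is an element of $C$ of order $p$. As $u^p=0$, each monomial occurring in $u$ is divisible by some $t_i$. Thus $u=\sum(\lambda_i+c_i)t_i$ with $\lambda_i\in K$ and $c_i$ nilpotent. By repeated use of Lemma~\ref{le:perturb} we may assume $u=\sum\lambda_it_i$.

On $X\otimes_KY$ the element $t_i$ acts as $t_i\otimes g_i+1\otimes t_i$. On $\Hom_K(X,Y)$ it acts as $(t_i''-t_i')(g_i')^{-1}$, where one prime denotes precomposition and two denote postcomposition. Since $g_i^{\pm1}-1$ is nilpotent, Lemma~\ref{le:perturb} lets us replace the action of $u$ by $u\otimes1+1\otimes u$ in the first case and by $u''-u'$ in the second.

We now have the tensor product and the module of homomorphisms over the Hopf algebra $K[t]/(t^p)$ with $t$ primitive. As over any finite dimensional cocommutative Hopf algebra, these are projective if $X$ or $Y$ is. Otherwise $X$ and $Y$ have Jordan blocks of sizes $m,n<p$. These give a summand of dimension $mn$, which is prime to $p$, so that summand is not free.
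\end{proof}

\subsection*{Comparison of supports}
For $\fp$ in $\Proj H^*(G,k)$ let $\gam_\fp k$ be the idempotent module attached to $\fp$; see \cite[\S10]{BIK08}. The cohomological support $\supp_G(M)$ consists of the $\fp$ for which $\gam_\fp k\otimes_kM$ is not projective. The cohomological cosupport $\cosupp_G(M)$ of \cite{BIK12} consists of those for which $\Hom_k(\gam_\fp k,M)$ is not projective. We need one fact about these modules, from \cite[Proposition~6.6]{FP07}:
\begin{equation}
\label{eq:gamma}
\pisupp_G(\gam_\fp k)=\{\fp\}.
\end{equation}

\begin{corollary}
\label{co:compare}
For every $kG$-module $M$ one has
\[
\supp_G(M)=\pisupp_G(M)\quad\text{and}\quad\cosupp_G(M)=\picosupp_G(M).
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{th:formulas} and \eqref{eq:gamma}, the $\pi$-support of $\gam_\fp k\otimes_kM$ is $\{\fp\}\cap\pisupp_G(M)$, and the $\pi$-cosupport of $\Hom_k(\gam_\fp k,M)$ is $\{\fp\}\cap\picosupp_G(M)$. Apply Theorem~\ref{th:main} to these two modules.
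\end{proof}

\section{Stratification}
\label{se:stratification}

The stable module category $\StMod(kG)$ is triangulated and is compactly generated by the finite dimensional modules. A full triangulated subcategory is \emph{localising} if it is closed under all direct sums; it is then closed under summands. It is \emph{tensor ideal} if it is stable under $X\otimes_k-$ for every module $X$.

That a formula for the cosupport of $\Hom_k(M,N)$ yields the classification of these subcategories is known from \cite[\S9]{BIK12}. We deduce it using Bousfield localisation, in the following form \cite[\S\S4.9 and~7.2]{Krause10}. If a localising subcategory $\sfC$ of a compactly generated triangulated category is generated by a set of objects, then each object $M'$ lies in an exact triangle $C\to M'\to N\to$ such that $C$ is in $\sfC$ and all maps from objects of $\sfC$ to $N$ vanish.

\begin{lemma}
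\label{le:build}
If $\supp_G(M')\subseteq\supp_G(M)$, then $M'$ belongs to every tensor ideal localising subcategory containing $M$.
\end{lemma}

\begin{proof}
Let $\sfC$ be the localising subcategory generated by the modules $X\otimes_kM$ with $X$ finite dimensional. It suffices to show that $M'$ is in $\sfC$. Take a triangle $C\to M'\to N\to$ as above. For each finite dimensional $X$,
\[
\sHom_{kG}(X,\Hom_k(M,N))\cong\sHom_{kG}(X\otimes_kM,N)=0,
\]
so $\Hom_k(M,N)$ is projective. By Theorem~\ref{th:formulas} and Corollary~\ref{co:compare}, the cosupport of $N$ is disjoint from $\supp_G(M)$, hence from $\supp_G(M')$, and so $\Hom_k(M',N)$ has empty $\pi$-cosupport. It is therefore projective, by Theorem~\ref{th:main}. Thus the map $M'\to N$ is zero in $\StMod(kG)$, and $M'$ is a summand of $C$ there.
\end{proof}

We conclude with \cite[Theorem~10.3]{BIK11}, which is also \cite[Theorem~6.1]{BIKP}.

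\begin{theorem}
The map $\sfC\mapsto\bigcup_{M\in\sfC}\supp_G(M)$ is a bijection from the tensor ideal localising subcategories of $\StMod(kG)$ to the subsets of $\Proj H^*(G,k)$. In particular $H^*(G,k)$ stratifies $\StMod(kG)$: for each $\fp$, the modules with support contained in $\{\fp\}$ form a minimal non-zero tensor ideal localising subcategory.
\end{theorem}

\begin{proof}
For a subset $\mcV$ let $\sfC_\mcV$ consist of the modules with support contained in $\mcV$. It is the intersection of the kernels of the functors $\gam_\fp k\otimes_k-$ for $\fp\notin\mcV$, so it is tensor ideal and localising. It is sent to $\mcV$, by \eqref{eq:gamma} and Corollary~\ref{co:compare}.

Suppose $\sfC$ is any tensor ideal localising subcategory sent to $\mcV$, so that $\sfC\subseteq\sfC_\mcV$. For each $\fp\in\mcV$ choose a module in $\sfC$ whose support contains $\fp$. The direct sum of these modules lies in $\sfC$ and has support $\mcV$. Lemma~\ref{le:build} now gives $\sfC_\mcV\subseteq\sfC$. The last assertion is the case $\mcV=\{\fp\}$.
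\end{proof}

\begin{thebibliography}{99}

\bibitem{Basev}
V.~A. Ba\v{s}ev, \emph{Representations of the group $Z_2\times Z_2$ in a field of characteristic $2$}, Dokl. Akad. Nauk SSSR \textbf{141} (1961), 1015--1018.

\bibitem{BCR}
D.~J. Benson, J.~F. Carlson, and J.~Rickard, \emph{Complexity and varieties for infinitely generated modules, II}, Math. Proc. Cambridge Philos. Soc. \textbf{120} (1996), 597--615.

\bibitem{BIK08}
D.~J. Benson, S.~B. Iyengar, and H.~Krause, \emph{Local cohomology and support for triangulated categories}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008), 573--619.

\bibitem{BIK11}
\bysame, \emph{Stratifying modular representations of finite groups}, Ann. of Math. (2) \textbf{174} (2011), 1643--1684.

\bibitem{BIK12}
\bysame, \emph{Colocalizing subcategories and cosupport}, J. Reine Angew. Math. \textbf{673} (2012), 161--207.

\bibitem{BIKP}
D.~J. Benson, S.~B. Iyengar, H.~Krause, and J.~Pevtsova, \emph{Stratification and $\pi$-cosupport: finite groups}, Math. Z. \textbf{287} (2017), 947--965; arXiv:1505.06628. Numbering refers to the version dated 4 January 2016.

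\bibitem{BIKP18}
\bysame, \emph{Stratification for module categories of finite group schemes}, J. Amer. Math. Soc. \textbf{31} (2018), 265--302.

\bibitem{Carlson}
J.~F. Carlson, \emph{The varieties and the cohomology ring of a module}, J. Algebra \textbf{85} (1983), 104--143.

\bibitem{Chouinard}
L.~G. Chouinard, \emph{Projectivity and relative projectivity over group rings}, J. Pure Appl. Algebra \textbf{7} (1976), 287--302.

\bibitem{Dade}
E.~C. Dade, \emph{Endo-permutation modules over $p$-groups, II}, Ann. of Math. (2) \textbf{108} (1978), 317--346.

\bibitem{FP05}
E.~M. Friedlander and J.~Pevtsova, \emph{Representation-theoretic support spaces for finite group schemes}, Amer. J. Math. \textbf{127} (2005), 379--420.

\bibitem{FP07}
\bysame, \emph{$\Pi$-supports for modules for finite group schemes}, Duke Math. J. \textbf{139} (2007), 317--368.

\bibitem{HR}
A.~Heller and I.~Reiner, \emph{Indecomposable representations}, Illinois J. Math. \textbf{5} (1961), 314--323.

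\bibitem{Krause10}
H.~Krause, \emph{Localization theory for triangulated categories}, Triangulated categories, London Math. Soc. Lecture Note Ser., vol. 375, Cambridge Univ. Press, 2010, pp.~161--235.

\bibitem{Krause26}
\bysame, \emph{Tensor triangular geometry -- Notes for an Oberwolfach Seminar}, arXiv:2605.19983.

\bibitem{Mathew}
A.~Mathew, \emph{Torus actions on stable module categories, Picard groups, and localizing subcategories}, arXiv:1512.01716.

\end{thebibliography}

\end{document}
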